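\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\cP{\mathcal P}
\newcommand\cA{\mathcal A}
\newcommand\PG{{\rm PG}}
\newcommand\tr{{\rm tr}}

\title{Hermitian unitals, association schemes\\ and the conditions of Wilbrink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em unital} of order $q$ is a $2$-$(q^3+1,q+1,1)$ design. In 1983, Wilbrink characterised the Hermitian unitals by three conditions: the absence of O'Nan configurations, the existence of parallel lines, and a closure condition of Desargues type. He showed that the third follows from the other two when $q$ is even, and left the case of odd order open. We prove that the third condition is redundant for every $q$. It follows that one axiom suffices: a unital is Hermitian if and only if, through any point outside two given lines, there pass $0$, $1$, $2$ or $q+1$ lines meeting both. The proof takes place in a five-class association scheme on the lines that meet a fixed line, where a perspective property of triangles produces translations.
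\end{abstract}

{\it Keywords: Unital, O'Nan configuration, Association scheme, Generalised quadrangle}

{\it Math. Subj. Class.: 05B25, 05E30, 51E05, 51E12}

\section{Introduction}

A {\em unital} of order $q\ge2$ is a set of $q^3+1$ points together with a family of subsets of size $q+1$, called {\em lines}, such that any two distinct points lie on exactly one line. No embedding in a projective plane is assumed, and $q$ need not be a prime power. The classical example is the {\em Hermitian unital}, formed by the points of a non-degenerate Hermitian curve of $\PG(2,q^2)$ and its secant lines. Many other unitals are known \cite{be}, and it is an old problem to recognise the Hermitian ones from their incidence structure alone.

An {\em O'Nan configuration} consists of four lines that meet pairwise in six distinct points. O'Nan \cite{onan} showed that the Hermitian unital contains none, and Piper \cite{piper} conjectured that no other unital has this property. The main result in this direction is due to Wilbrink \cite{wil}. For a point $x$ and a line $K$ not on $x$, let the {\em trace} $\tr_x(K)$ be the set of the $q+1$ lines on $x$ that meet $K$. Two lines not on $x$ are {\em $x$-parallel}, written $K\parallel_x K'$, if they have the same trace at $x$. Wilbrink's conditions are the following.
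\begin{enumerate}
\item[(I)] There is no O'Nan configuration.
\item[(II)] If $K$ is a line not on $x$, and $y\neq x$ is a point on a line of $\tr_x(K)$, then some line on $y$ is $x$-parallel to $K$.
\item[(III)] Let $M_1,M_2,M_3$ be distinct lines on $x$, and let $y_i,z_i\in M_i\setminus\{x\}$. If $y_1y_2\parallel_x z_1z_2$ and $y_1y_3\parallel_x z_1z_3$, then $y_2y_3\parallel_x z_2z_3$.
\end{enumerate}
He proved that a unital is Hermitian if it satisfies (I), and satisfies (II) and (III) at every point $x$. For $q$ even, he also proved that (III) may be omitted. Hui and Wong \cite{hw} and Hui \cite{hui} later gave other proofs for even order, which avoid the deep group theory of the original. Grundh\"ofer, Stroppel and Van Maldeghem \cite{gsv} characterised the Hermitian unitals by the existence of all translations. As far as we know, it has remained open since \cite{wil} whether (III) may be omitted when $q$ is odd.

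We show that it may (Theorem \ref{th_main}): {\em a unital of any order that satisfies {\rm(I)} and {\rm(II)} is Hermitian}. We also show that these two conditions together are equivalent to the following one, which therefore characterises the Hermitian unitals by itself.
\begin{enumerate}
\item[(T)] For any two lines and any point $x$ on neither of them, the number of lines on $x$ that meet both is $0$, $1$, $2$ or $q+1$.
\end{enumerate}
Moreover, if (I) holds and (II) holds just at the points of one line, then $q$ is a prime power and the lines meeting that line form part of the parabolic quadric $Q(4,q)$ (Theorem \ref{th_local}). Piper's conjecture itself is not settled here.

Our strategy has a parallel in the work of Bamberg, Monzillo and Siciliano \cite{bms} on pseudo-ovals. They fix one line and classify the pairs of other lines by the triple that they form with it. This gives an imprimitive five-class association scheme, in which the classical example is recognised by a perspective property of triples. We do the same with a line of a unital. In our setting, the imprimitivity and the intersection numbers of the scheme are strong enough to force the perspective property, and no linear programming is needed. The parallelism of Lemma \ref{lem_par}, and the idea of attaching a generalised quadrangle to each line, are Wilbrink's. We include proofs of what we use, because we need it under local hypotheses. The new steps are Propositions \ref{prop_T}, \ref{prop_persp}, \ref{prop_TL} and \ref{prop_glue}.

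Section \ref{sec_back} fixes the notation and states the two published theorems on which we rely. In Section \ref{sec_par} we study the traces at a point and compare (T) with (I) and (II). The association scheme is constructed in Section \ref{sec_scheme}. In Section \ref{sec_persp} we prove the perspective property, derive translations from it, and obtain the characterisation. Section \ref{sec_end} explains what remains of Piper's conjecture.

\section{Background theory}\label{sec_back}

Throughout, $\cU$ is a unital of order $q$. The only unital of order $2$ is the affine plane of order $3$, which is Hermitian, so we assume $q\ge3$. Each point lies on $q^2$ lines. We regard lines as sets of points, and write $yz$ for the line joining $y$ and $z$.

A {\em translation} with {\em centre} $x$ is an automorphism of $\cU$ that fixes every line on $x$. It maps each line not on $x$ to an $x$-parallel line. In the Hermitian unital, the unitary transvections with centre $x$ are translations, and they act regularly on $M\setminus\{x\}$ for every line $M$ on $x$. Hence the Hermitian unital satisfies (II).

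\begin{theorem}[\cite{gsv}]\label{th_gsv}
If every point of a unital of order $q$ is the centre of a group of $q$ translations, then the unital is Hermitian.
\end{theorem}

A {\em generalised quadrangle} of order $q$ is a partial linear space, with $q+1$ points on each line and $q+1$ lines on each point, in which every point outside a line is collinear with exactly one point of that line \cite{pt}. A line $R$ is an {\em axis of symmetry} if there is a group of $q$ automorphisms fixing every line that meets $R$.

\begin{theorem}[\cite{kantor,kthas}]\label{th_span}
If a generalised quadrangle of order $q>1$ has two disjoint axes of symmetry, then $q$ is a prime power and the quadrangle is isomorphic to $Q(4,q)$.
\end{theorem}

Theorem \ref{th_span} is needed only for Theorem \ref{th_local}.

Let $R_0,\ldots,R_d$ be non-empty symmetric relations that partition $\cX\times\cX$, where $\cX$ is a finite set and $R_0$ is equality. Let $A_0,\ldots,A_d$ be their adjacency matrices. The relations form a {\em symmetric association scheme} with $d$ classes if the span of the $A_i$ is closed under multiplication. The $A_i$ then have $d+1$ maximal common eigenspaces $V_0,\ldots,V_d$, and the {\em first eigenmatrix} $\cP$ has the eigenvalue of $A_i$ on $V_j$ as its $(j,i)$-entry. A subset of $\cX$ is a {\em Delsarte $J$-design} if its characteristic vector is orthogonal to $V_j$ for all $j\in J$; see \cite{del}.

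\section{Investigating the parallelism at a point}\label{sec_par}

\begin{lemma}\label{lem_par}
Suppose that $\cU$ satisfies {\rm(I)}, and satisfies {\rm(II)} at the point $x$.
\begin{enumerate}[(i)]
\item Every $x$-parallel class consists of $q$ pairwise disjoint lines. Each point $y\ne x$ on a line of their trace lies on exactly one of them.
\item Two distinct traces at $x$ have at most two lines in common.
\item Given distinct lines $L,M$ on $x$, there are exactly $q-2$ further lines $N$ on $x$ such that no trace at $x$ contains $L$, $M$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K,K'$ be distinct lines not on $x$ whose traces share three lines. If $K$ and $K'$ met in a point, two of these three lines would avoid that point, and would form an O'Nan configuration with $K$ and $K'$. So $K$ and $K'$ are disjoint. Together with (II), this proves (i).

With $K,K'$ as above, let $M$ be a common line of their traces, and let $K''$ be the $x$-parallel of $K$ on the point $K'\cap M$. The lines $K'$ and $K''$ meet and their traces share three lines, so $K'=K''$. This proves (ii).

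The $q^2$ lines that meet $L$ and $M$ outside $x$ fall into $q$ parallel classes by (i). By (ii), the corresponding traces contain $q(q-1)$ lines besides $L$ and $M$. This leaves $q^2-2-q(q-1)=q-2$ lines on $x$.
\end{proof}

\begin{proposition}\label{prop_T}
A unital satisfies {\rm(T)} if and only if it satisfies {\rm(I)}, and satisfies {\rm(II)} at every point.
\end{proposition}

\begin{proof}
Condition (T) says that, at every point, two traces with three common lines are equal. So it follows from (I) and (II) by Lemma \ref{lem_par}(ii).

Assume (T). Let $x,y$ be distinct points, and put $M_0=xy$. We first prove that
\begin{equation}\label{eq_distinct}
\text{distinct lines on $y$, other than $M_0$, have distinct traces at $x$.}
\end{equation}
Suppose that two such lines $K,K'$ have the same trace $c$ at $x$. For any $M,M'\in c\setminus\{M_0\}$, both $\tr_y(M)$ and $\tr_y(M')$ contain $K$, $K'$ and $M_0$, so they are equal. Hence, for each $M\in c\setminus\{M_0\}$, all $q$ lines joining $y$ to $M\setminus\{x\}$ have trace $c$ at $x$.

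Call a line $M\ne M_0$ on $x$ {\em bad} if the $q$ lines joining $y$ to $M\setminus\{x\}$ all have the same trace at $x$, and {\em good} if their traces are pairwise distinct. By the previous paragraph, each of the $q^2-1$ lines $M$ is good or bad, and the bad lines are partitioned into sets $c\setminus\{M_0\}$ of size $q$. As $q$ does not divide $q^2-1$, there is a good line $M$. Its $q$ traces pairwise share only $M_0$ and $M$, so they contain $q(q-1)+1$ lines besides $M_0$. None of these lines is bad, for otherwise the trace containing it would be one of the sets $c$ above, and $M$ would be bad. So at most $q-2$ lines are bad, and therefore none is. This proves \eqref{eq_distinct}.

Suppose that $K,K',M,M'$ form an O'Nan configuration, with $y=K\cap K'$ and $x=M\cap M'$. The traces of $K$ and $K'$ at $x$ share $M$, $M'$ and $xy$. They are equal by (T), contrary to \eqref{eq_distinct}. So (I) holds.

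Finally, let $K$ be a line not on $x$, let $M,M'$ be distinct lines of $\tr_x(K)$, and let $y\in M\setminus\{x\}$. By (T), at most $q$ traces at $x$ contain $M$ and $M'$, since $(q+1)(q-1)>q^2-2$. By \eqref{eq_distinct}, the $q$ lines joining $y$ to $M'\setminus\{x\}$ provide $q$ such traces. One of them is therefore $\tr_x(K)$, and (II) holds.
\end{proof}

\section{A five-class association scheme on the lines meeting a fixed line}\label{sec_scheme}

In this section we fix a line $L$, and assume that $\cU$ satisfies (I), and satisfies (II) at every point of $L$.

Let $\cX$ be the set of lines other than $L$ that meet $L$. For $x\in L$, the {\em row} $C_x$ consists of the $q^2-1$ lines of $\cX$ on $x$. Two distinct lines of $\cX$ are {\em adjacent}, or {\em neighbours}, if they meet in a point outside $L$. Adjacent lines lie in different rows. A line $K\in\cX$ not on $x$ has exactly $q$ neighbours in $C_x$, namely the lines of $\tr_x(K)\setminus\{L\}$. In particular,
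\begin{equation}\label{eq_same}
\text{$x$-parallel lines of $\cX$ have the same neighbours in $C_x$.}
\end{equation}
Let $R_0$ be equality on $\cX$. We sort the pairs $(K,M)$ of distinct lines of $\cX$ as follows:
\begin{enumerate}
\item[] $R_1$: $K$ and $M$ are adjacent;
\item[] $R_2$: $K$ and $M$ lie in the same row and have no common neighbour;
\item[] $R_3$: $K$ and $M$ lie in the same row and have a common neighbour;
\item[] $R_4$: $K\parallel_z M$ for some point $z\in L$;
\item[] $R_5$: none of the above.
\end{enumerate}
These relations are symmetric. They are pairwise disjoint, because distinct $z$-parallel lines do not meet.

\begin{lemma}\label{lem_basic}\leavevmode
\begin{enumerate}[(i)]
\item Three pairwise adjacent lines of $\cX$ pass through a common point.
\item Two distinct non-adjacent lines of $\cX$ have at most $q$ common neighbours.
\item Two $R_3$-related lines have exactly one common neighbour in each row other than their own.
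\item Every line of $\cX$ is $R_2$-related to exactly $q-2$ lines.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the three lines form an O'Nan configuration with $L$.

(ii) Let $K,M$ be the two lines. If two common neighbours met $K$ in the same point $p$, then $p$ would lie on $M$ by (i). So there is at most one common neighbour on each of the $q$ points of $K\setminus L$.

(iii) The common neighbours of distinct $M,M'\in C_x$ are the lines whose trace at $x$ contains $L$, $M$ and $M'$. By Lemma \ref{lem_par}(ii), if there are any, they form one $x$-parallel class. By Lemma \ref{lem_par}(i), this class has one line on each point of $L\setminus\{x\}$.

(iv) This is Lemma \ref{lem_par}(iii).
\end{proof}

\begin{lemma}\label{lem_cells}
The relation $R_0\cup R_2$ is an equivalence relation. Its classes, called {\em cells}, partition each row into $q+1$ sets of size $q-1$. If $K\in\cX$ is not on the point $x\in L$, then the lines of $C_x$ that are $R_4$-related to $K$ form a cell $G_x(K)$. The line $K$ has no neighbour in $G_x(K)$, and exactly one in every other cell of $C_x$.
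\end{lemma}

\begin{proof}
Let $K\in C_y$ with $y\neq x$. For $z\in L\setminus\{x,y\}$, let $K^z$ be the line on $x$ that is $z$-parallel to $K$. The lines $K^z$ are precisely the lines of $C_x$ that are $R_4$-related to $K$. None of them is adjacent to $K$.

By \eqref{eq_same}, $K$ and $K^z$ have $q$ common neighbours in $C_z$, and by Lemma \ref{lem_basic}(ii) they have no others. Let $w\in L\setminus\{x,y,z\}$. As $K$ and $K^w$ have the same neighbours in $C_w$, the lines $K^w$ and $K^z$ have no common neighbour in $C_w$. So they are distinct, and $(K^w,K^z)\in R_2$ by Lemma \ref{lem_basic}(iii).

Thus the $K^z$ form a set $G_x(K)$ of $q-1$ pairwise $R_2$-related lines. By Lemma \ref{lem_basic}(iv), no member of this set is $R_2$-related to a line outside it. Every line of $C_x$ lies in such a set, since it is $z$-parallel to some line of $C_y$. Hence $R_0\cup R_2$ is an equivalence relation with classes of size $q-1$.

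The $q$ neighbours of $K$ in $C_x$ have $K$ as a common neighbour, so they lie in distinct cells. None of them lies in $G_x(K)$, and there are just $q$ other cells in $C_x$.
\end{proof}

Since $G_x(K)$ is the only cell of $C_x$ that contains no neighbour of $K$, it follows from \eqref{eq_same} that
\begin{equation}\label{eq_G}
K\parallel_x K'\quad\text{implies}\quad G_x(K)=G_x(K').
\end{equation}

\begin{lemma}\label{lem_columns}
The relation $R_0\cup R_2\cup R_4$ is an equivalence relation. It has $q+1$ classes, called {\em columns}, and each of them meets each row in a cell.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_cells}, whether two lines are $R_4$-related depends only on their cells, and each cell is $R_4$-related to exactly one cell in each other row. It remains to consider pairs $(K,M),(K,N)\in R_4$ with $M\in C_x$, $N\in C_w$ and $x\ne w$. Let $K'\in C_w$ be $x$-parallel to $K$. Then $K'$ and $N$ both lie in the cell $G_w(K)$, and $M\in G_x(K)=G_x(K')$ by \eqref{eq_G}. So $(K',M)\in R_4$, and hence $(N,M)\in R_4$.
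\end{proof}

\begin{theorem}\label{th_scheme}
The relations $R_0,\ldots,R_5$ form a symmetric, imprimitive association scheme $\mathfrak X_L$ on $\cX$, with first eigenmatrix
\[
\cP=\begin{pmatrix}
1& q^2 & q-2 & q(q-1) & q(q-1) & q^2(q-2)\\
1& -q & q-2 & q(q-1) & 1-q & -q(q-2)\\
1& -q & q-2 & 1-q & q(q-1) & -q(q-2)\\
1& 1 & q-2 & 1-q & 1-q & q-2\\
1& q & -1 & 0 & 0 & -q\\
1& -q & -1 & 0 & 0 & q
\end{pmatrix}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem_columns}, the cells form a $(q+1)\times(q+1)$ array. The matrices $A_0+A_2$, $A_3$, $A_4$ and $A_1+A_5$ record whether two cells agree in both coordinates, in the row only, in the column only, or in neither. So they span an algebra $\cA$, whose identity is $(A_0+A_2)/(q-1)$. Lemma \ref{lem_cells} gives
\begin{equation}\label{eq_A1}
A_1(A_0+A_2)=A_1+A_5.
\end{equation}
Therefore $A_1\cA\subseteq\cA$, and by transposition $\cA A_1\subseteq\cA$. We claim that
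\begin{equation}\label{eq_A2}
A_1^2=q^2A_0+(q-1)(A_1+A_5)+q(A_3+A_4).
\end{equation}
The coefficients of $A_0,\ldots,A_4$ follow from Lemma \ref{lem_basic} and \eqref{eq_same}. Let $(K,M)\in R_5$, and let $z$ be one of the $q-1$ points of $L$ on neither line. The line $M'$ that is $z$-parallel to $M$ and lies in the row of $K$ belongs to the column of $M$, so $(K,M')\in R_3$. By Lemma \ref{lem_basic}(iii) and \eqref{eq_same}, $K$ and $M$ have exactly one common neighbour in $C_z$. This proves \eqref{eq_A2}, so the span of $A_0,\ldots,A_5$ is closed under multiplication.

The first four rows of $\cP$ belong to vectors that are constant on cells, and are read off from the array and \eqref{eq_A1}. On the orthogonal complement of these vectors, $\cA$ vanishes and $A_1^2=q^2A_0$. Both $q$ and $-q$ occur there as eigenvalues of $A_1$, because $A_1$ has trace zero on $\mathbb R^{\cX}$ and on the space of vectors constant on cells.
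\end{proof}

\section{Triangles in perspective and translations}\label{sec_persp}

We keep the hypotheses of Section \ref{sec_scheme}, and also fix a point $x\in L$. For a line $M$ on $x$, put $M^*=M\setminus\{x\}$.

Let $\Pi$ be the set of $x$-parallel classes whose trace contains $L$, and write $\tr(a)$ for the trace of $a\in\Pi$. For $y\in L^*$, let $a_y$ be the line of $a$ on $y$. The map $a\mapsto a_y$ is a bijection from $\Pi$ onto $C_y$. By \eqref{eq_G}, the cell $G(a)=G_x(a_y)$ does not depend on $y$. For distinct $y,z\in L^*$, define
\[
S_{yz}=\{(a,b)\in\Pi\times\Pi: a_y\text{ and }b_z\text{ are adjacent}\}.
\]
The elements of $S_{yz}$ correspond to the triangles $L,a_y,b_z$ with base $(y,z)$. If $(a,b)$ lies in both $S_{yz}$ and $S_{y'z'}$, then the next lemma shows that the two corresponding triangles are {\em in perspective} from $x$, that is, their apexes lie on a common line with $x$.

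\begin{lemma}\label{lem_apex}\leavevmode
\begin{enumerate}[(i)]
\item If $(a,b)\in S_{yz}$, then $\tr(a)\cap\tr(b)=\{L,M\}$ for some line $M\neq L$, and the point $a_y\cap b_z$ lies on $M$.
\item If $|\tr(a)\cap\tr(b)|=2$, then for each $y\in L^*$ there is exactly one $z\in L^*\setminus\{y\}$ with $(a,b)\in S_{yz}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The line $M$ joining $x$ to $a_y\cap b_z$ belongs to both traces. We have $a\neq b$, as distinct $x$-parallel lines are disjoint. Now apply Lemma \ref{lem_par}(ii).

(ii) Let $\tr(a)\cap\tr(b)=\{L,M\}$ and $p=a_y\cap M$. Exactly one line $b_z$ of the class $b$ passes through $p$. Here $z\ne y$, since otherwise $a_y=py=b_y$. By (i), any line of $b$ adjacent to $a_y$ passes through $p$.
\end{proof}

\begin{remark}
Let $v$ be the characteristic vector of a class $a\in\Pi$ minus that of $\tr(a)\setminus\{L\}$. Lemma \ref{lem_apex} gives $A_1v=-qv$. The $q+1$ lines of $\cX$ on a point outside $L$ have inner distribution $(1,q,0,0,0,0)$, so they form a Delsarte $\{1,2,5\}$-design of $\mathfrak X_L$, orthogonal to every such $v$. The vectors $v$ play here the part that the vectors $\chi_{\mathcal O_1}-\chi_{\mathcal O_2}$ play in \cite{bms}.
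\end{remark}

The key fact is that one pair of triangles in perspective determines all the others on the same two bases.

\begin{proposition}\label{prop_persp}
If $S_{yz}$ and $S_{y'z'}$ have a common element, then $S_{yz}=S_{y'z'}$.
\end{proposition}

\begin{proof}
Let $(a,b)\in S_{yz}\cap S_{y'z'}$. Let $M$ be the line on $x$ that is $z$-parallel to $a_y$, and let $M'$ be the line on $x$ that is $z'$-parallel to $a_{y'}$. By \eqref{eq_same}, applied at $z$, a line $e_z$ is adjacent to $a_y$ if and only if it is adjacent to $M$. The same holds for $e_{z'}$, $a_{y'}$ and $M'$. Hence, for all $e\in\Pi$,
\begin{equation}\label{eq_row}
(a,e)\in S_{yz}\iff M\in\tr(e),\qquad (a,e)\in S_{y'z'}\iff M'\in\tr(e).
\end{equation}
Taking $e=b$, we see that $M$ and $M'$ are both adjacent to $b_z$. On the other hand, $M\in G_x(a_y)=G(a)$ and $M'\in G_x(a_{y'})=G(a)$. Distinct lines of a cell have no common neighbour, so $M=M'$. By \eqref{eq_row}, every pair $(a,e)$ of $S_{yz}$ lies in $S_{y'z'}$. Since $S_{zy}$ and $S_{z'y'}$ are the transposes of $S_{yz}$ and $S_{y'z'}$, the same argument shows that every pair $(e,b)$ of $S_{yz}$ lies in $S_{y'z'}$.

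Identify $S_{yz}$ with the edge set of the bipartite graph of adjacency between $C_y$ and $C_z$. We have shown that, if an edge lies in $S_{y'z'}$, then so does every edge that shares a vertex with it. This graph is connected. Indeed, two lines in different cells of $C_y$ have a common neighbour in $C_z$ by Lemma \ref{lem_basic}(iii), the row $C_y$ has more than one cell, and every line of $C_z$ has a neighbour in $C_y$. Hence $S_{yz}\subseteq S_{y'z'}$, and equality follows by symmetry.
\end{proof}

Let $T_L$ be the group of all permutations of the points of $\cU$ that fix $x$, fix each line on $x$ setwise, and permute the lines of each class $a\in\Pi$. Nothing is required of their action on the lines disjoint from $L$.

\begin{proposition}\label{prop_TL}
The group $T_L$ has order $q$, and acts regularly on $M^*$ for every line $M$ on $x$.
\end{proposition}

\begin{proof}
Let $\tau\in T_L$. If $\tau$ fixes a point $p\neq x$, then it fixes every line of $\cX$ on $p$, by Lemma \ref{lem_par}(i). So if $\tau$ fixes a point $p\notin L$, then it fixes each point $y=py\cap L$ of $L^*$. If $\tau$ fixes a point $y\in L^*$, then it fixes each point $p=py\cap px$ outside $L$. Thus only the identity fixes a point other than $x$. It remains to show that $T_L$ is transitive on $L^*$.

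Let $y,y'\in L^*$. For $z\in L^*\setminus\{y\}$, choose $(a,b)\in S_{yz}$. By Lemma \ref{lem_apex}, there is a point $z'\in L^*\setminus\{y'\}$ with $(a,b)\in S_{y'z'}$. By Proposition \ref{prop_persp},
\[
S_{yz}=S_{y'z'}.
\]
By the uniqueness in Lemma \ref{lem_apex}(ii), $z'$ is determined by $z$, and $z$ by $z'$. Define $\tau$ on $L$ by $x\mapsto x$, $y\mapsto y'$ and $z\mapsto z'$. For a point $p\notin L$, write $py=a_y$ and $px=M$, and put
\[
\tau(p)=a_{y'}\cap M.
\]
By Lemma \ref{lem_par}(i), $\tau$ permutes each $M^*$, and it maps $a_y$ onto $a_{y'}$ for every $a\in\Pi$.

Now let $b\in\Pi$ and $z\in L^*\setminus\{y\}$. Let $p$ be a point of $b_z\setminus L$, with $a$ and $M$ as above. Then $(a,b)\in S_{yz}=S_{y'z'}$ and $\tr(a)\cap\tr(b)=\{L,M\}$. By Lemma \ref{lem_apex}(i), the lines $a_{y'}$ and $b_{z'}$ meet on $M$, that is, in $\tau(p)$. Hence $\tau$ maps $b_z$ onto $b_{z'}$, and so $\tau\in T_L$.
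\end{proof}

This already determines the geometry around $L$. Let $\Gamma_L$ be the following incidence structure. Its points are the points of $\cU$ outside $L$ and the cells. Its lines are the lines of $\cX$, the rows and the columns. A line of $\cX$ is incident with its $q$ points outside $L$ and with its cell. A row or column is incident with the cells that it contains.

\begin{theorem}\label{th_local}
Suppose that $\cU$ satisfies {\rm(I)}, and satisfies {\rm(II)} at every point of one line $L$. Then $q$ is a prime power and $\Gamma_L$ is isomorphic to $Q(4,q)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem_cells} and \ref{lem_columns}, $\Gamma_L$ is a partial linear space with $q+1$ points on each line and $q+1$ lines on each point. It has $q^3-q+(q+1)^2=(q+1)(q^2+1)$ points.

There are no triangles in $\Gamma_L$. A triangle with no cell among its vertices is excluded by Lemma \ref{lem_basic}(i). One with exactly one cell is excluded because distinct lines of a cell have no common neighbour. One with exactly two cells is excluded because adjacent lines lie in different rows and different columns. One with three cells would consist of rows and columns only. Therefore the points of any line are collinear with $(q+1)q^2$ distinct points outside that line, each of them once. These are all the points outside it, so $\Gamma_L$ is a generalised quadrangle of order $q$.

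For $x\in L$, the group $T_L$ preserves $\cX$, adjacency and the partition into rows. So it permutes the cells and, by Lemma \ref{lem_cells}, the columns, and it acts faithfully on $\Gamma_L$. It fixes every line of $C_x$, hence every cell of $C_x$, and hence every column. Thus the row $C_x$ is an axis of symmetry. As $x\in L$ is arbitrary, Theorem \ref{th_span} applies.
\end{proof}

\begin{remark}
In $\Gamma_L$, condition (II) makes the rows into a regulus of regular lines. Quadrangles with this property were studied, in dual form, by De Bruyn and Payne \cite{dbp}. We use none of their results, and claim no priority for Proposition \ref{prop_TL} when it is read as a statement about such quadrangles.
\end{remark}

Now let (II) hold at every point. For a fixed point $x$, we then have a group $T_L$ for each of the $q^2$ lines $L$ on $x$. We show that these groups fit together.

\begin{proposition}\label{prop_glue}
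Suppose that $\cU$ satisfies {\rm(I)}, and satisfies {\rm(II)} at every point. Let $L$ be a line on $x$. Then every element of $T_L$ is a translation of $\cU$ with centre $x$.
\end{proposition}

\begin{proof}
Let $M,N$ be distinct lines on $x$. Each $x$-parallel class whose trace contains $M$ and $N$ defines a bijection $M^*\to N^*$, namely $K\cap M\mapsto K\cap N$ for $K$ in the class. Let $\Lambda(M,N)$ be the set of these bijections. Any point of $M^*$ is mapped to any point of $N^*$ by one of them, and $\Lambda(N,M)$ consists of their inverses. Write $\tau_M$ for the restriction of a permutation $\tau$ to $M^*$. By the definition of $T_M$,
\begin{equation}\label{eq_conj}
\tau_N=\lambda\,\tau_M\,\lambda^{-1}\qquad\text{for all }\tau\in T_M\text{ and }\lambda\in\Lambda(M,N).
\end{equation}

Put $T(M)=\{\tau_M:\tau\in T_M\}$. The maps $\lambda'\lambda^{-1}$ with $\lambda,\lambda'\in\Lambda(M,N)$ generate a transitive group on $N^*$. Its centraliser in the symmetric group on $N^*$ is semiregular, and so has order at most $q$. By \eqref{eq_conj}, applied to $(M,N)$ and to $(N,M)$, this centraliser contains both $\{\tau_N:\tau\in T_M\}$ and $T(N)$. Both of these groups have order $q$ by Proposition \ref{prop_TL}, so they are equal. It follows from \eqref{eq_conj} that
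\[
\iota_{MN}\colon T(M)\to T(N),\qquad t\mapsto\lambda t\lambda^{-1},
\]
is an isomorphism that does not depend on $\lambda\in\Lambda(M,N)$. It maps $\tau_M$ to $\tau_N$ for each $\tau\in T_M$.

We claim that, for any three distinct lines $M_1,M_2,M_3$ on $x$,
\begin{equation}\label{eq_flat}
\iota_{M_1M_3}=\iota_{M_2M_3}\,\iota_{M_1M_2}.
\end{equation}
If some trace contains all three lines, then we may compute all three maps with the corresponding parallel class, and \eqref{eq_flat} is immediate. Suppose that no trace does. By Lemma \ref{lem_par}(iii), for each pair $M_i,M_j$ there are exactly $q-3$ lines $N\notin\{M_1,M_2,M_3\}$ on $x$ such that no trace contains $M_i$, $M_j$ and $N$. Since $q^2>3+3(q-3)$, there is a fourth line $N$ on $x$ that lies in a trace with each of the three pairs. By the case already treated,
\[
\iota_{M_1M_3}=\iota_{NM_3}\,\iota_{M_1N}=\iota_{M_2M_3}\,\iota_{NM_2}\,\iota_{M_1N}=\iota_{M_2M_3}\,\iota_{M_1M_2}.
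\]

Let $\tau\in T_L$, and let $K$ be a line not on $x$. We must show that $\tau(K)$ is a line. If $L\in\tr_x(K)$, this holds by definition. Otherwise, fix $M\in\tr_x(K)$, and let $K'$ be the $x$-parallel of $K$ on the point $\tau(K\cap M)$. Let $N$ be any other line of $\tr_x(K)$, and let $\lambda\in\Lambda(M,N)$ be defined by the class of $K$. By \eqref{eq_flat},
\[
\tau_N=\iota_{LN}(\tau_L)=\iota_{MN}\bigl(\iota_{LM}(\tau_L)\bigr)=\iota_{MN}(\tau_M)=\lambda\,\tau_M\,\lambda^{-1}.
\]
Hence $\tau(K\cap N)=\lambda(\tau(K\cap M))=\lambda(K'\cap M)=K'\cap N$. Thus $\tau(K)=K'$.
\end{proof}

\begin{theorem}\label{th_main}
Let $\cU$ be a unital of order $q$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\cU$ is Hermitian;
\item[(b)] $\cU$ has no O'Nan configuration, and satisfies {\rm(II)} at every point;
\item[(c)] for any two lines and any point $x$ on neither of them, the number of lines on $x$ that meet both is $0$, $1$, $2$ or $q+1$.
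\end{itemize}
In particular, Wilbrink's condition {\rm(III)} follows from {\rm(I)} and {\rm(II)} in every order.
\end{theorem}

\begin{proof}
The Hermitian unital satisfies (I) by \cite{onan}, and satisfies (II) as noted in Section \ref{sec_back}. So (a) implies (b). Conditions (b) and (c) are equivalent by Proposition \ref{prop_T}. If (b) holds, then every point is the centre of a group of $q$ translations by Propositions \ref{prop_TL} and \ref{prop_glue}, and (a) follows from Theorem \ref{th_gsv}.

Condition (III) can be read off directly from these translations. With the notation of (III), let $\tau$ be the translation with centre $x$ that maps $y_1$ to $z_1$. For $i=2,3$, it maps $y_1y_i$ to its $x$-parallel on $z_1$, which is $z_1z_i$. So $\tau(y_i)=z_i$, and therefore $y_2y_3\parallel_x z_2z_3$.
\end{proof}

\section{Concluding remarks}\label{sec_end}

The passage from (I) and (II) to the existence of all translations is elementary and does not depend on the parity of $q$. Substantial group theory enters only through Theorems \ref{th_gsv} and \ref{th_span}. Once (III) is known, Wilbrink's theorem can be used in place of Theorem \ref{th_gsv}.

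Theorem \ref{th_main} also has an extremal form. Suppose only that $\cU$ satisfies (I). Distinct $x$-parallel lines are still disjoint, by the first paragraph of the proof of Lemma \ref{lem_par}. So each $x$-parallel class has at most $q$ lines, and all classes have exactly $q$ lines if and only if (II) holds at $x$. As $q^3(q-1)$ lines miss $x$, there are at least $q^2(q-1)$ distinct traces at $x$. Equality holds at every point if and only if $\cU$ is Hermitian.

We have not been able to derive (II) from (I). By Theorem \ref{th_main}, this is all that is missing from a proof of Piper's conjecture, which is now equivalent to the following statement.

\begin{conjecture}
In a unital without O'Nan configurations, let $K$ and $K'$ be disjoint lines, and let $x$ be a point on neither. If three lines on $x$ meet both $K$ and $K'$, then every line on $x$ that meets $K$ also meets $K'$.
\end{conjecture}

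\end{document}
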